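\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\title[Admissible functions in the Birman-Krein formula]{The admissible functions in the Birman-Krein formula for differential forms and Maxwell's equations}
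\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Maxwell operator on differential forms on a manifold with a Euclidean end, with rough obstacles and measurable material coefficients. Apart from the planar scalar case, we characterise the functions $f$ for which $f$ of this operator, with the kernel removed, differs from its free counterpart by a trace-class operator. The Birman-Krein formula holds for all of them. For a perfect conductor in $\R^3$ and $f$ of bounded support, the exact conditions are $\lambda f\in L^2$ and $\lambda^3f\in B^1_{1,1}$.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Throughout, $X$ is a complete oriented Riemannian manifold of dimension $d\geq2$ with a compact subset $K$ whose complement is isometric to $\{x\in\R^d: r=|x|>R\}$. We fix an open set $M\supset X\setminus K$ and regard $X\setminus M$ as an obstacle. The set $M$ need not be connected or have a regular boundary. We also fix a degree $0\leq p\leq d-1$ and Hermitian metrics on $\Lambda^pT^*M$ and $\Lambda^{p+1}T^*M$. These are measurable, uniformly equivalent to the Riemannian ones, and Euclidean outside $K$. For $d=3$ and $p=1$ they encode the permittivity and the permeability.

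Strohmaier and Waters \cite{SW} proved a Birman-Krein formula on co-closed forms in this geometry, for smooth metrics and under a Schatten class hypothesis on the obstacle. It concerns $\delta\der\,f(\Delta^{1/2})$ and $\der\delta\,f(\Delta^{1/2})$ with $f\in C_0^\infty(\R)$ even. The factor $\delta\der$ stands in for the Helmholtz projection, whose perturbation is not trace-class, and it makes the test function vanish to second order at zero. Here we remove this factor and determine which test functions are allowed.

Later trace formulae treat the interaction of several obstacles, in the scalar case \cite{HS} and for Lipschitz conductors in $\R^3$ \cite{SW2}. They involve further subtractions, and holomorphic functions vanishing at zero. Scattering theory for dielectrics and for co-closed forms on conic ends is developed in \cite{W,CW}. The closest results on test functions are due to Frank and Pushnitski \cite{FP,FP2}. For Schr\"odinger operators they show that $f\in B^1_{1,1}$ with compact support in $(0,\infty)$ is sufficient for the trace-class property. A link between such differences, Hankel operators and the scattering matrix was found, in a scaling limit, by Pushnitski \cite{Pu}.

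Let $T$ be the closure of $\der$ on $C_0^\infty(M;\Lambda^pT^*M)$, which corresponds to relative boundary conditions. The Maxwell operator is the self-adjoint operator
$$
 D(e,b)=(T^*b,Te)
$$
on pairs of square-integrable forms of degrees $p$ and $p+1$. Put $M_\rho=M\setminus\{r\geq\rho\}$ for $\rho>R$ and $M_R=M\cap K$. We write $1_\rho$ for the indicator function of $M_\rho$, and also for that of the ball $B_\rho\subset\R^d$. The subscript $0$ refers to the free operators on $\R^d$, and the subscript $c$ to those on the cavity $M_{R+3}$. The width $3$ is a normalisation and can be changed by scaling.

\begin{assumption}\label{ass}
The restriction of $T_c^*T_c$ to $(\ker T_c)^\perp$ has compact resolvent.
\end{assumption}

This follows from the hypothesis of \cite{SW}, and it is necessary (Proposition \ref{necessary}). Let $N(\lambda)$ count the eigenvalues of $D_c$ in $(0,\lambda]$. By the min-max principle for $\|\der u\|^2/\mathrm{dist}(u,\ker T_c)^2$, neither the assumption nor the order of growth of $N$ depends on the bundle metrics. For Lipschitz domains in $\R^d$ one has $N(\lambda)=O(\lambda^d)$ by \cite{Fi}.

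Test functions are real Borel functions on $(0,\infty)$, {\sl extended by zero} to $(-\infty,0]$. Thus $f(\sqrt{T^*T})$ includes the Helmholtz projection onto $(\ker T)^\perp$. Let $I$ and $I_0$ be the natural isometries of $L^2(M)$ and $L^2(\R^d)$ into $\mathcal H=L^2(M_R)\oplus L^2(B_R)\oplus L^2(\{r>R\})$, and set
\begin{align*}
 \cB^t_f&=If(\sqrt{T^*T})I^*-I_0f(\sqrt{T_0^*T_0})I_0^*,\\
 \cB^n_f&=If(\sqrt{TT^*})I^*-I_0f(\sqrt{T_0T_0^*})I_0^*.
\end{align*}
We call such a difference trace-class if both terms are defined on all compactly supported $L^2$-forms and their difference extends to a trace-class operator. Its three diagonal blocks correspond to the three operators in the main theorem of \cite{SW}.

The scattering matrix $S_\lambda$ is constructed in Section \ref{scatt}. In the setting of \cite{SW} it is unitarily equivalent, independently of $\lambda$, to $S_{t,\lambda}$ in degree $p$ and to $S_{n,\lambda}$ in degree $p+1$. We put $A_\lambda=S_\lambda-1$. The positive eigenvalues of $D$, repeated with multiplicity, are denoted by $\mu_j$.

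Two conditions on $f$ appear. The first is local and involves no cancellation:
\begin{equation}\label{L}
 \tilde f(|D|)1_\rho\ \text{ and }\ f(|D_0|)1_\rho\ \text{ are trace-class for every }\rho>R. \tag{L}
\end{equation}
Here $\tilde f=f$, except that $\tilde f=(1+\lambda^{-1})f$ if $(d,p)=(2,0)$. For the second, fix $\varphi\in C_0^\infty(\frac12,2)$ with $\sum_{k\in\mathbb Z}\varphi(2^{-k}s)=1$ for $s>0$. For a scalar or operator-valued function $F$ on $\R$ let
$$
 [F]=\sum_{k\in\mathbb Z}2^k\int_\R\big\|\big(\varphi(2^{-k}\rmi\partial_\lambda)F\big)(\lambda)\big\|_1\,\der\lambda ,
$$
where $\|\cdot\|_1$ is the trace norm. The Besov space $B^1_{1,1}(\R)$ consists of the integrable $F$ with $[F]+[F^*]<\infty$. Our main result is as follows.

\begin{theorem}\label{main}
Let $f$ be a real Borel function on $(0,\infty)$.
\begin{itemize}
\item[(i)] Suppose that \eqref{L} holds. Then each of $\cB_f^t$ and $\cB_f^n$ is trace-class if and only if $[fA]<\infty$. In that case
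\begin{equation}\label{BK}
 \Tr\cB_f^t=\Tr\cB_f^n=\frac1{2\pi\rmi}\int_0^\infty f(\lambda)\Tr(S_\lambda^*S_\lambda')\,\der\lambda+\sum_jf(\mu_j),
\end{equation}
and the integral and the sum converge absolutely.
\item[(ii)] If $(d,p)\neq(2,0)$ and both $\cB_f^t$ and $\cB_f^n$ are trace-class, then \eqref{L} holds.
\end{itemize}
\end{theorem}

Outside the planar scalar case, \eqref{BK} therefore holds whenever the two traces exist. At bounded energies the conditions can be made explicit.

\begin{theorem}\label{explicit}
Let $p\geq1$ and let $f$ vanish for large $\lambda$. Consider the conditions
\begin{equation}\label{cond}
 \int_0^\infty|f(\lambda)|^2\lambda^{d-1}\der\lambda<\infty,\qquad \lambda^df\in B^1_{1,1}(\R).
\end{equation}
\begin{itemize}
\item[(i)] The first condition is equivalent to \eqref{L}. The two together imply that $\cB^t_f$ and $\cB_f^n$ are trace-class and that \eqref{BK} holds.
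\item[(ii)] Suppose that $X=\R^d$, that the bundle metrics are Euclidean, and that the complement of the unbounded component of $M$ has positive measure. If one of $\cB_f^t,\cB_f^n$ is trace-class, then both conditions in \eqref{cond} hold.
\end{itemize}
\end{theorem}

\begin{theorem}\label{symbols}
Let $f\in C^2(0,\infty)$ and suppose that, for $k=0,1,2$, the function $\lambda^kf^{(k)}$ is $O(\lambda^{\nu_0})$ at zero and $O(\lambda^{-\nu_\infty})$ at infinity. Let $\nu_0>-d/2$ if $p\geq1$, and $\nu_0>1$ if $p=0$. Assume that either $f$ vanishes for large $\lambda$, or $N(\lambda)=O(\lambda^n)$ with $\nu_\infty>n\geq d$. Then $\cB_f^t$ and $\cB_f^n$ are trace-class and \eqref{BK} holds.

If $p\geq1$, $N(\lambda)=O(\lambda^d)$ and $f=\lambda^{\nu_0}(1+\lambda^2)^{-(\nu_0+\nu_\infty)/2}$, then each of these operators is trace-class if and only if $\nu_0>-d/2$ and $\nu_\infty>d$.
\end{theorem}

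The main theorem of \cite{SW} is the special case $f=\lambda^2f_0$ with $f_0\in C_0^\infty(\R)$ even. For Maxwell's equations with a Lipschitz obstacle and bounded measurable materials, Theorem \ref{symbols} allows exactly the powers above $-3/2$ at zero and below $-3$ at infinity. This includes the heat semigroup on divergence-free fields with the static fields removed. Functions with $f(0+)\neq0$ produce no zero-energy term in \eqref{BK} when $p\geq1$.

\begin{rem}
For $X=\R^d$ with Euclidean metrics the differences can also be formed in $L^2(\R^d)$. Under \eqref{L} this changes neither the trace-class property nor the trace. With $M=\R^3\setminus\partial\Omega$ the $\mu_j$ are the interior Maxwell eigenvalues, which gives the second theorem of \cite{SW}.
\end{rem}

\begin{rem}
We do not claim that \eqref{L} is necessary for $(d,p)=(2,0)$, or that the bound $\nu_0>1$ for $p=0$ is sharp. At high energy we verify \eqref{L} only for the functions in Theorem \ref{symbols}.
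\end{rem}

Section \ref{scatt} sets up the stationary theory. Section \ref{proofs} shows that the difference is a Hankel operator with symbol $fA$, up to an error controlled by \eqref{L}, and deduces the theorems. It uses the translation representation of Lax and Phillips \cite{LP} and the method of Enss \cite{En}. Appendix \ref{cutoffs} constructs cut-offs compatible with $\der$ and $\delta$, and does not depend on these sections. Appendix \ref{hankel} proves the version of Peller's theorem that we need.

\subsection{Notational convention}
Inner products are linear in the first argument, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We write $\cR(z)=(D-z)^{-1}$, and $\Pi$ is the projection onto $\overline{\rg D}$. The grading $\Gamma(e,b)=(e,-b)$ anticommutes with $D$. The symbol of $D_0$ is $\sigma(\zeta)(e,b)=(-\rmi\iota_\zeta b,\rmi\zeta\wedge e)$.

A {\sl cut-off} is a smooth radial function $\psi$ that equals one near $K$ and vanishes for large $r$. It preserves $\dom D$, and $[D,\psi]=-\rmi\sigma(\der\psi)$. For $k=0,1,2$ let $\theta_k$ be a cut-off equal to one near $\{r\leq R+k\}$ and supported in $\{r<R+k+1\}$. Put $\theta=\theta_0$ and $\chi=1-\theta$. Where the metrics are Euclidean, elements of $\rg\Pi$ satisfy $\delta e=0$ and $\der b=0$. There $D$ acts on them as the elliptic operator $\der+\delta$, whose square is the Laplacian $\Delta$.

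\section{Stationary scattering theory and the spectral resolution}\label{scatt}

Let $\hh$ be the space of $\Phi\in L^2(\mathbb S^{d-1};\Lambda^p\C^d\oplus\Lambda^{p+1}\C^d)$ with $\sigma(\omega)\Phi(\omega)=\Phi(\omega)$. After multiplication by $\sqrt2$, the two components identify $\hh$ unitarily with the tangential $p$-forms and with the normal $(p+1)$-forms. For $\lambda\in\R$ put
$$
 E_{0,\lambda}\Phi(x)=(2\pi)^{-d/2}|\lambda|^{\frac{d-1}2}\int_{\mathbb S^{d-1}}\ee^{\rmi\lambda x\cdot\omega}\Phi(\omega)\,\der\omega .
$$
The map $\cF_0u(\lambda)=E_{0,\lambda}^*u$ vanishes on $\ker D_0$ and is unitary from $\rg\Pi_0$ onto $L^2(\R;\hh)$. It turns $D_0$ into multiplication by $\lambda$. Moreover $\|1_\rho E_{0,\lambda}\|_2^2=c_\rho|\lambda|^{d-1}$.

Let $\lambda>0$, $\omega=x/r$ and $\kappa=\pi(d-1)/4$. A solution of $(D-\lambda)u=0$ in $\{r>R\}$ has {\sl data} $(u_+,u_-)\in\hh^2$ if
$$
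 u=(2\pi)^{-1/2}r^{-\frac{d-1}2}\big(\ee^{\rmi(\lambda r-\kappa)}u_+(\omega)+\ee^{-\rmi(\lambda r-\kappa)}u_-(-\omega)+O(r^{-1})\big).
$$
For smooth $\Phi$ the solution $E_{0,\lambda}\Phi$ has data $(\Phi,\Phi)$. For two solutions with data and any cut-off $\psi$, Green's formula gives
\begin{equation}\label{flux}
 \langle[D,\psi]u,v\rangle=\lim_{\rho\to\infty}\rmi\int_{r=\rho}\langle\sigma(\omega)u,v\rangle=\frac{\rmi}{2\pi}\big(\langle u_+,v_+\rangle-\langle u_-,v_-\rangle\big).
\end{equation}

The formula $\cR_0(z)=(D_0+z^{-1}D_0^2)(\Delta-z^2)^{-1}-z^{-1}$ continues $\cR_0$, as a map $L^2_{\mathrm{comp}}\to L^2_\loc$, from the upper half plane to the sector $\mathcal U=\{-\pi/2<\arg z<\pi\}$. If $g$ has compact support, then $\cR_0(\lambda)g$ has an expansion as above with $u_-=0$. It comes from the Hankel function asymptotics and may be differentiated in $r$ and $\lambda$.

\begin{proposition}\label{resolution}
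The resolvent $\cR(z):L^2_{\mathrm{comp}}\to L^2_\loc$ continues meromorphically to $\mathcal U$. The $\mu_j$ are among the eigenvalues of $D_c$, and their orthonormal eigenforms $u_j$ are supported in $K$. Put
$$
 E_\lambda=\chi E_{0,\lambda}-\cR(\lambda)[D,\chi]E_{0,\lambda},\qquad
 A_\lambda=-2\pi\rmi\,([D,\chi]E_{0,\lambda})^*E_\lambda .
$$
Then $1_\rho E_\lambda$ and $A_\lambda$ are analytic in $\lambda>0$ in Hilbert-Schmidt and trace norm, respectively. For bounded $f$ with compact support in $(0,\infty)$,
\begin{equation}\label{stone}
 f(D)=\int_0^\infty f(\lambda)E_\lambda E_\lambda^*\,\der\lambda+\sum_jf(\mu_j)\langle\,\cdot\,,u_j\rangle u_j
\end{equation}
on compactly supported forms. The operator $S_\lambda=1+A_\lambda$ is unitary, and $E_\lambda\Phi$ has data $(S_\lambda\Phi,\Phi)$ for smooth $\Phi$. The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}\ee^{\rmi tD}\chi\ee^{-\rmi tD_0}\Pi_0$ exist, are isometric on $\rg\Pi_0$, and $W_+^*W_-$ acts as $S_\lambda$ at positive energies.
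\end{proposition}

\begin{proof}
We glue resolvents as in black-box scattering, see \cite{DZ}. One has
\begin{gather*}
 (D-z)\big(\theta_2\cR_c(z)\theta_1+\chi\cR_0(z)(1-\theta_1)\big)=1+\cE(z),\\
 \cE(z)=[D,\theta_2]\cR_c(z)\theta_1+[D,\chi]\cR_0(z)(1-\theta_1).
\end{gather*}
In each term of $\cE$ the outer factors have disjoint supports. A solution of $Du=zu$ with $z\neq0$ solves the Helmholtz equation in the Euclidean region. So $\cE(z)$ is compact on $L^2(M_\rho)$ for $\rho\geq R+3$. Its poles have finite rank by Assumption \ref{ass}, and its norm is $O(1/\operatorname{Im}z)$ in the upper half plane. The meromorphic Fredholm theorem gives the continuation.

By Rellich's theorem the $u_j$ vanish for $r>R$, so they are eigenforms of $D_c$. By the spectral theorem a pole of $\cR$ on $(0,\infty)$ is simple, and its residue is minus an eigenprojection. This projection annihilates the range of $[D,\chi]$, which proves the analyticity.

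Next we use the identity
\begin{equation}\label{outside}
 \chi\cR(z)=\cR_0(z)\big(\chi+[D,\chi]\cR(z)\big).
\end{equation}
For compactly supported $g$ it shows that, locally uniformly in $\lambda>0$ off the $\mu_j$,
$$
 \lim_{\epsilon\to0+}\frac\epsilon\pi\|\cR(\lambda-\rmi\epsilon)g\|^2=\big\|E_{0,\lambda}^*(\chi+[D,\chi]\cR(\lambda)^*)g\big\|^2=\|E_\lambda^*g\|^2 .
$$
Stone's formula gives \eqref{stone}. The continuation of \eqref{outside} shows that $E_\lambda\Phi$ has data of the form $(u_+,\Phi)$. Applying \eqref{flux} with $\psi=\theta$ to $E_\lambda\Phi$ and $E_{0,\lambda}\Psi$ gives $u_+=S_\lambda\Phi$. For $u=v=E_\lambda\Phi$ the left side of \eqref{flux} vanishes. Hence $S_\lambda$ is isometric, and it is unitary because $A_\lambda$ is compact.

The wave operators exist by Cook's method and are isometric by local decay of free waves. Let $\phi,\phi'$ be smooth with compact support in $\lambda>0$. Taking the Abel limit in Cook's integral gives $W_-\cF_0^*\phi=\int E_\lambda\phi(\lambda)\der\lambda$. By Plancherel's theorem
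\begin{align*}
 \langle W_-\cF_0^*\phi,(W_+-W_-)\cF_0^*\phi'\rangle&=\int_\R\langle W_-\ee^{-\rmi tD_0}\cF_0^*\phi,\rmi[D,\chi]\ee^{-\rmi tD_0}\cF_0^*\phi'\rangle\,\der t\\
 &=\int\langle A_\lambda\phi(\lambda),\phi'(\lambda)\rangle\,\der\lambda ,
\end{align*}
which is the last claim.
\end{proof}

By monotone convergence, every test function satisfies
\begin{equation}\label{HS}
 \|f(D)1_\rho\|_2^2=\int_0^\infty|f|^2\|1_\rho E_\lambda\|_2^2\,\der\lambda+\sum_j|f(\mu_j)|^2 .
\end{equation}
We have $\|A_\lambda\|\leq2$, and $\|A_\lambda\|\leq C\|1_{R+1}E_\lambda\|_2$ for $\lambda\leq1$. So \eqref{L} implies that $\|fA\|$ is square-integrable on $\R$.

As in \cite{SW}, the trace will be computed from a Maass-Selberg relation. The following version uses dilations in place of a partial wave expansion, in the spirit of \cite{Ro}.

\begin{proposition}\label{MS}
Let $\psi$ be a cut-off and $Z=[D,\psi](r\partial_r+\frac{d-1}2)$. Then
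$$
 \frac1{2\pi\rmi}S_\lambda^*S_\lambda'=E_\lambda^*(\psi+\lambda^{-1}Z)E_\lambda,\qquad
 2\lambda E_\lambda^*\Gamma\psi E_\lambda=-E_\lambda^*\Gamma[D,\psi]E_\lambda .
$$
The same identities hold for $E_{0,\lambda}$ with $S_\lambda=1$.
\end{proposition}

\begin{proof}
Let $u=E_\lambda\Phi$ with $\Phi$ smooth. From $(D-\lambda)\partial_\lambda u=u$ we get $\langle\psi u,u\rangle=-\langle[D,\psi]\partial_\lambda u,u\rangle$. In $\{r>R\}$ the form $w=(\lambda\partial_\lambda-r\partial_r-\frac{d-1}2)u$ solves $(D-\lambda)w=0$, since $[D_0,r\partial_r]=D_0$. The operator in brackets annihilates $E_{0,\lambda}\Phi$ and $r^{-\frac{d-1}2}\ee^{\rmi\lambda r}$. Hence $w$ has data $(\lambda S_\lambda'\Phi,0)$, and \eqref{flux} gives
$$
 \lambda\langle\psi u,u\rangle=\frac\lambda{2\pi\rmi}\langle S_\lambda'\Phi,S_\lambda\Phi\rangle-\langle Zu,u\rangle .
$$
The second identity follows from $\langle\Gamma D\psi u,u\rangle=-\lambda\langle\Gamma\psi u,u\rangle$.
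\end{proof}

The low energy analysis uses the operators $J_1,J_2$ and $V=J_1-J_2$ of Lemma \ref{chain}, and the operators $Y_1,Y_2$ of \eqref{Y}.

\begin{proposition}\label{low}
Let $p\geq1$. The functions $\lambda^{-\frac{d-1}2}1_\rho E_\lambda$ and $\lambda^{-d}A_\lambda$ extend holomorphically to small $z\in\mathcal U$. There they are constant up to $O(|z|)$, in Hilbert-Schmidt and trace norm respectively. In the situation of Theorem \ref{explicit}(ii), $A_\lambda\neq0$ for all $\lambda>0$ and $\lim_{\lambda\to0}\lambda^{-d}A_\lambda\neq0$.
\end{proposition}

\begin{proof}
Let $\rho\geq R+1$ and $\tilde\cR(z)=\Pi\cR(z)=\cR(z)+z^{-1}(1-\Pi)$. The free operator $1_\rho\tilde\cR_0(z)1_\rho$ is the Cauchy integral of $1_\rho E_{0,\lambda}(1_\rho E_{0,\lambda})^*$. This density is $|\lambda|^{d-1}$ times an entire function, so it is locally Lipschitz. Hence $1_\rho\tilde\cR_0(z)1_\rho$ is bounded for small $z\in\mathcal U$. We transfer this bound to $D$.

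Since $DJ_2=J_1D_0$, the operator $J_1$ maps $\rg\Pi_0$ into $\rg\Pi$. By taking adjoints, $J_2^*$ maps $\rg\Pi$ into $\rg\Pi_0$ and $J_1^*$ maps $\ker D$ into $\ker D_0$. Also $Y_1$ maps $\rg\Pi$ into $\rg\Pi\cap\rg\Pi_c$, and $D_c^{-1}$ is bounded on $\rg\Pi_c$. Define on $L^2(M_\rho)$
$$
 U_0=J_1^*+(J_2^*Y_1-V^*)\Pi,\qquad U_1=Y_2D_c^{-1}Y_1\Pi .
$$
These are bounded with values in $L^2(B_\rho)$ and $L^2(M_\rho)$. The mapping properties give $\Pi_0U_0g=J_2^*(1+Y_1)\Pi g$ and $DU_1g=Y_1^2\Pi g$. As $J_1J_2^*=1-Y_1$, it follows that
$$
 \Pi g=J_1\Pi_0U_0g+DU_1g .
$$
For $\operatorname{Im}z>0$ put $v=\tilde\cR_0(z)U_0g$ and $\cE_1(z)=U_1-V\tilde\cR_0(z)U_0$. Then $(D-z)(J_2v+U_1g)=\Pi g-z\cE_1(z)g$. We apply $\tilde\cR(z)$ and use $\Pi J_2v=J_1v-\Pi Vv$ to obtain
$$
 \tilde\cR(z)\big(1-z\cE_1(z)\big)=J_1\tilde\cR_0(z)U_0+\Pi\cE_1(z)\quad\text{on }L^2(M_\rho).
$$
By a Neumann series, $1_\rho\tilde\cR(z)1_\rho$ is holomorphic and bounded for small $z\in\mathcal U$.

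The form $w=(J_2-\chi)E_{0,\lambda}\Phi$ lies in $\dom D$, has compact support, and satisfies $(D-\lambda)w=(\lambda V-[D,\chi])E_{0,\lambda}\Phi$. Inserting this into the definitions of $E_\lambda$ and $A_\lambda$ gives
\begin{equation}\label{EA}
 E_\lambda=\big(J_1-\Pi V-\lambda\tilde\cR(\lambda)V\big)E_{0,\lambda},\qquad A_\lambda=-2\pi\rmi\lambda(VE_{0,\lambda})^*E_\lambda .
\end{equation}
This proves the first assertion.

For the second we may assume that $M$ is connected, since bounded components do not affect $A_\lambda$. For all $\lambda$ and $x$, the map $\Phi\mapsto\int\ee^{\rmi\lambda x\cdot\omega}\Phi\,\der\omega$ is onto $\Lambda^p\C^d\oplus\Lambda^{p+1}\C^d$. Indeed, a vector orthogonal to its range is orthogonal to all the spaces $\ker(\sigma(\pm\omega)-1)$. It is then annihilated by every $\sigma(\omega)$, so it is zero.

Suppose that $A_\lambda=0$. By Rellich's theorem and analyticity, $E_\lambda\Phi=E_{0,\lambda}\Phi$ on $M$. So the $p$-form component $e$ of $E_{0,\lambda}\Phi$ satisfies $\theta e|_M\in\dom T$. On $\dom T$, extension by zero commutes with $\der$. Hence $\der1_M\wedge e=0$ as a distribution on $\R^d$, where $1_M$ is the indicator function of $M$. These forms $e$ span $\Lambda^p\C^d$ at every point and $p<d$, so $\der1_M=0$. This contradicts $|\R^d\setminus M|>0$.

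Finally choose $\Phi$ such that $(2\pi)^{-d/2}\int\Phi\,\der\omega$ is a constant $p$-form $e\neq0$. By \eqref{EA}, $\lambda^{-d}\langle A_\lambda\Phi,\Phi\rangle$ converges to $-2\pi\rmi$ times
$$
 \langle J_1e-\Pi Ve,Ve\rangle=\langle J_2e,Ve\rangle+\|(1-\Pi)Ve\|^2 .
$$
The construction in Lemma \ref{chain} gives $J_2e=e-a$ and $J_1e=e-a'$. Here $a=\der(\theta he)$, the form $a'$ is likewise $\delta$ of a compactly supported form on $\R^d$, and $a=a'=e$ on $B_R$. The first term is therefore $-\|a\|^2_{L^2(\R^d)}$. Elements of $\ker T$ extend by zero to closed forms and so are orthogonal to $a'$. Thus the second term is at most $\|a\|^2_{L^2(M)}$. The sum is at most $-|e|^2\,|\R^d\setminus M|<0$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We work with $\cB_f=If(D)I^*-I_0f(D_0)I_0^*$. Since $f(|D|)=f(D)+\Gamma f(D)\Gamma$, we have
\begin{equation}\label{blocks}
 \cB_f^t=\tfrac12(1+\Gamma)\cB_f(1+\Gamma),\qquad\cB_f^n=\tfrac12(1-\Gamma)\cB_f(1-\Gamma),
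\end{equation}
and $|D|,|D_0|$ may be replaced by $D,D_0$ in \eqref{L}. Put $\|f\|_\loc=\|\tilde f(D)1_{R+1}\|_1$.

Write $\phi\in L^2(\R;\hh)$ as $\phi(\lambda)=\int\ee^{-\rmi s\lambda}\check\phi(s)\der s$, and let $P_\pm$ restrict $\check\phi$ to $\pm s>0$. Through $\cF_0$ we regard $P_\pm$ and functions of $\lambda$ as operators on $L^2(\R^d)$ that vanish on $\ker D_0$. Then $P_++P_-=\Pi_0$. Let $\Pi_\pm$ be the spectral projections of $D_0$ for $\pm\lambda>0$, and define
$$
 H_f=P_+fAP_-+P_-fA^*P_+ .
$$

\begin{lemma}\label{decay}
Let $m\in C^\infty(\R)$ be constant outside a compact set. Put $l=1$ if $m(0)=0$, and $l=0$ otherwise. Then for $t\geq0$
$$
 \|1_{R+1}m(D_0)\ee^{\mp\rmi tD_0}P_\pm\|+\|1_{R+1}m(D_0)\ee^{tD_0}\Pi_-\|\leq C(1+t)^{-l-d/2}.
$$
\end{lemma}

\begin{proof}
Both norms are bounded, so let $t>R+2$. The Fourier transform $k$ of $|\lambda|^{\frac{d-1}2}m(\lambda)$ is smooth away from zero and is $O(|s|^{-l-\frac{d+1}2})$ at infinity. Acting on $\check\phi(s,\omega)$, the first operator has kernel $c\,k(s\pm t-x\cdot\omega)$ with $\pm s>0$ and $|x|<R+1$. Its Hilbert-Schmidt norm obeys the stated bound. For the second operator, energies $\lambda\leq-1$ contribute $O(\ee^{-t})$. The rest has squared Hilbert-Schmidt norm at most $C\int_0^1\lambda^{2l+d-1}\ee^{-2t\lambda}\der\lambda$.
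\end{proof}

\begin{proposition}\label{key}
There is a constant $C$ such that, for all bounded $f$ with compact support in $(0,\infty)$,
$$
 \|\cB_f-I_0H_fI_0^*\|_1+\|H_f-\Pi_+H_f\Pi_+\|_1\leq C\|f\|_\loc .
$$
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to an operator of trace norm at most $C\|f\|_\loc$. Choose $\eta\in C_0^\infty(\R)$ equal to one near zero. With the operators of Lemma \ref{chain}, put
\begin{gather*}
 J=J_2\eta(D_0)+\chi(1-\eta(D_0)),\\
 G=DJ-JD_0=(VD_0+\Theta)\eta(D_0)+[D,\chi](1-\eta(D_0)).
\end{gather*}
Then $G=1_{R+1}G$. The operator $J$ maps $\ker D_0$ into $\ker D$, so $f(D)J=f(D)J\Pi_0$. The range of $I^*-JI_0^*$ lies in $L^2(M_{R+1})$, and hence
\begin{equation}\label{BJ}
 \cB_f\equiv I_0\big(J^*f(D)J-f(D_0)\big)I_0^* .
\end{equation}

Since $J-\chi$ is compact, $W_\pm$ are also the wave operators with identification $J$. Therefore
\begin{equation}\label{cook}
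 f(D)(W_\pm-J)P_\pm=\rmi\int_0^{\pm\infty}f(D)\ee^{\rmi tD}G\ee^{-\rmi tD_0}P_\pm\,\der t .
\end{equation}
Differentiating $f(D)\ee^{-tD}J\ee^{tD_0}\Pi_-$, which tends to zero as $t\to\infty$, gives
\begin{equation}\label{laplace}
 f(D)J\Pi_-=\int_0^\infty f(D)\ee^{-tD}G\ee^{tD_0}\Pi_-\,\der t .
\end{equation}
We claim that both operators are $\equiv0$. In each integrand, the factor to the left of $G$, multiplied by $1_{R+1}$, has trace norm at most $\|f\|_\loc$. Lemma \ref{decay} applies to the remaining factor. It applies with $l=1$ to the terms of $G$ not containing $\Theta$, and with $l=0$ to $\Theta\eta(D_0)$. This proves the claim if $\Theta=0$ or $d\geq3$.

In the remaining case $(d,p)=(2,0)$ put $g=f/\lambda$. We integrate the term containing $\Theta$ by parts, using $f(D)\ee^{\rmi tD}=-\rmi\partial_t(g(D)\ee^{\rmi tD})$ and $f(D)\ee^{-tD}=-\partial_t(g(D)\ee^{-tD})$. This replaces $f$ by $g$ and $\eta(D_0)$ by $D_0\eta(D_0)$, for which $l=1$. The new integral and the boundary terms are bounded by $C\|g(D)1_{R+1}\|_1\leq C\|f\|_\loc$. The claim follows.

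Let $W=W_+P_++W_-P_-$. We have shown that $f(D)J\equiv f(D)W$. The intertwining property of the wave operators now gives
\begin{align*}
 J^*f(D)J\equiv W^*f(D)W&=P_+fP_++P_-fP_-+P_+fSP_-+P_-fS^*P_+\\
 &=f(D_0)+H_f .
\end{align*}
With \eqref{BJ} this is the first estimate. The second follows because $f(D)J(1-\Pi_+)\equiv0$ by \eqref{laplace}, while $f(D_0)(1-\Pi_+)=0$.
\end{proof}

\begin{lemma}\label{dyadic}
Let $g\in C^2$ be supported in $[\frac12,2]$, let $\Lambda>0$, and put $f=g(\cdot/\Lambda)$. Then
$$
 \|\cB_f\|_1\leq C\big(\Lambda^{-1}+\Lambda^d+N(4\Lambda)\big)\|g\|_{C^2}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{local} it suffices to estimate $f(D)\chi-\chi f(D_0)$. Choose $g_1\in C_0^\infty(\frac14,4)$ equal to one on $[\frac12,2]$, and put $f_1=g_1(\cdot/\Lambda)$. Then
$$
 f(D)\chi-\chi f(D_0)=f_1(D)\big(f(D)\chi-\chi f(D_0)\big)+\big(f_1(D)\chi-\chi f_1(D_0)\big)f(D_0).
$$
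By Fourier inversion and Duhamel's formula, the trace norm is at most a constant times
$$
 \|t\hat f\|_{L^1}\|f_1(D)[D,\chi]\|_1+\|t\hat f_1\|_{L^1}\|[D,\chi]f(D_0)\|_1 .
$$
This is at most $C\Lambda^{-1}(1+\Lambda)^d\|g\|_{C^2}$, again by Lemma \ref{local}.
\end{proof}

Let $\der\xi=\frac1{2\pi\rmi}\Tr(S_\lambda^*S_\lambda')\der\lambda+\sum_j\delta_{\mu_j}$. This is a real, locally finite measure on $(0,\infty)$.

\begin{lemma}\label{smooth}
If $f\in C_0^\infty(0,\infty)$, then $\Tr\cB_f=\int f\,\der\xi$ and $\Tr\Gamma\cB_f=0$.
\end{lemma}

\begin{proof}
Put $g=f/\lambda$. Both $\cB_f$ and $\cB_g$ are trace-class by Lemma \ref{dyadic}. For $\rho>R+1$ let $\psi_\rho=\psi(r/\rho)$, where $\psi\in C_0^\infty(\R)$ equals one on $[0,1]$. Let $Z_\rho$ be the corresponding operator in Proposition \ref{MS}. We subtract the free identities of that proposition from the perturbed ones, take traces, and integrate using \eqref{stone}. The $u_j$ are supported where $\psi_\rho=1$, and $\Gamma u_j\perp u_j$. So we obtain
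$$
 \int f\,\der\xi=\Tr\psi_\rho\cB_f+\Tr Z_\rho\chi\cB_g,\qquad 2\Tr\Gamma\psi_\rho\cB_f=-\Tr\Gamma[D,\psi_\rho]\cB_g .
$$
The identity $(\der+\delta)\chi\cB_g=\chi\cB_f+[\der+\delta,\chi]\cB_g$ shows that $\chi\cB_g$ is trace-class as a map into $H^1(\R^d)$. The operators $Z_\rho:H^1\to L^2$ are uniformly bounded and tend to zero strongly. Also $\psi_\rho\to1$ strongly and $\|[D,\psi_\rho]\|\to0$. Now let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{L}. Let $f_n$ equal $f$ where $\frac1n\leq\lambda\leq n$ and $|f|\leq n$, and zero elsewhere. The corresponding spectral projections converge strongly, so $\|f-f_n\|_\loc\to0$. By Proposition \ref{key} the limits
$$
 Q_f=\lim_n(\cB_{f_n}-I_0H_{f_n}I_0^*),\qquad Q_f'=\lim_n(H_{f_n}-\Pi_+H_{f_n}\Pi_+)
$$
exist in trace norm. They are linear in $f$ and bounded by $C\|f\|_\loc$.

Let $\mathcal D$ be the space of $u\in L^2(\R^d)$ with $\cF_0u\in L^4(\R;\hh)$. It is invariant under $\Gamma$, $\Pi_\pm$ and, by the M.~Riesz theorem, $P_\pm$. It contains $C_0^\infty(\R^d)$ as a dense subspace. Since $\|fA\|\in L^2(\R)$, the expression $H_f$ is a continuous form on $\mathcal D$, and $H_{f_n}\to H_f$ there. Also $\cB_{f_n}u\to\cB_fu$ for compactly supported $u$. Consequently
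\begin{equation}\label{forms}
 \cB_f=I_0H_fI_0^*+Q_f,\qquad H_f=\Pi_+H_f\Pi_++Q_f' .
\end{equation}
The first identity holds between forms on the dense set of $u\in\mathcal H$ with $I_0^*u\in C_0^\infty$, and the second on $\mathcal D$.

By \eqref{L}, $\cB_f$ is bounded on forms supported in any fixed ball. So if $H_f$ is trace-class, then so are $\cB_f$, $\cB_f^t$ and $\cB_f^n$. Conversely, if $\cB_f^t$ or $\cB_f^n$ is trace-class, then by \eqref{blocks} so is $(1\pm\Gamma)H_f(1\pm\Gamma)$ for the corresponding sign. We compress this form by $\Pi_+$ and use $\Pi_+\Gamma\Pi_+=0$ together with \eqref{forms}. It follows that $H_f$ is trace-class. The two terms of $H_f$ are mutually adjoint off-diagonal blocks. By Lemma \ref{peller}, $H_f$ is therefore trace-class exactly when $[fA]<\infty$.

To compute the traces, define for every $f$ satisfying \eqref{L}
$$
 \tau(f)=\Tr Q_f,\qquad\tau'(f)=\Tr\Gamma(Q_f+I_0Q_f'I_0^*).
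$$
If $H_f$ is trace-class, then $\Tr H_f=0$ and $\Tr\Gamma\Pi_+H_f\Pi_+=0$. In that case $\Tr\cB_f=\tau(f)$ and $\Tr\Gamma\cB_f=\tau'(f)$, and the traces of $\cB_f^t$ and $\cB_f^n$ are $\tau(f)\pm\tau'(f)$. It thus suffices to show that
\begin{equation}\label{tau}
 \tau(f)=\int f\,\der\xi,\qquad\tau'(f)=0
\end{equation}
under \eqref{L} alone. For $f\in C_0^\infty(0,\infty)$ this is Lemma \ref{smooth}. A bounded $f$ with compact support in $(0,\infty)$ is a limit in $L^2(\der\lambda+\sum\delta_{\mu_j})$ of smooth functions supported in a fixed compact subinterval. By Lemma \ref{local} and \eqref{HS}, the convergence also holds in $\|\cdot\|_\loc$. So \eqref{tau} holds for such $f$.

For general $f$ we apply this to $|f_n|$ times the sign of $\der\xi$. The norm $\|\cdot\|_\loc$ is monotone in $|f|$, so $\int|f_n|\,|\der\xi|\leq C\|f\|_\loc$. This proves absolute convergence, and \eqref{tau} follows as $n\to\infty$.

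For (ii), the operator $If(|D|)I^*-I_0f(|D_0|)I_0^*$ is trace-class by hypothesis. Restricting it to the summand $L^2(B_R)$ shows that $f(|D_0|)1_R$ is trace-class. By translation invariance so is $f(|D_0|)1_\rho$ for every $\rho$. Restricting it to $IL^2(M_\rho)$ then shows that $f(|D|)1_\rho$ is trace-class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Proposition \ref{low}, $\|1_\rho E_\lambda\|_2^2\leq C\lambda^{d-1}$ on bounded intervals. Such an interval contains finitely many $\mu_j$. Lemma \ref{local} and \eqref{HS}, applied to truncations of $f$, show that the first condition in \eqref{cond} implies \eqref{L}. The converse follows from $\|f(D_0)1_\rho\|_2^2=c_\rho\int|f|^2\lambda^{d-1}\der\lambda$.

Put $\alpha(\lambda)=|\lambda|^{-d}A_{|\lambda|}$. It is smooth away from zero. Proposition \ref{low} and Cauchy's estimates give, for every $k\geq0$,
\begin{equation}\label{alpha}
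 \|(\lambda\partial_\lambda)^k(\alpha(\lambda)-\alpha(0))\|_1\leq C_k|\lambda|\quad\text{near zero}.
\end{equation}
The dyadic piece of $\alpha-\alpha(0)$ at $|\lambda|\sim2^{-j}$ has $B^1_{1,1}$-norm $O(2^{-j})$. So $\alpha$ is locally in $B^1_{1,1}$, with values in the trace class. This space is closed under multiplication by scalar $B^1_{1,1}$-functions. Since $fA=(\lambda^df)\alpha$, part (i) follows from Theorem \ref{main}.

In (ii) the free term is defined on all compactly supported forms of the relevant degree. Testing it on one concentrated near a point, with non-zero integral, gives the first condition in \eqref{cond}. Hence \eqref{L} holds and $[fA]<\infty$.

Fix $\lambda_0\geq0$. By Proposition \ref{low} some matrix element $\beta=\langle\alpha\Phi,\Psi\rangle$ is non-zero at $\lambda_0$. Let $\phi\in C_0^\infty(\R)$ be real, equal to one near $\lambda_0$, and supported where $\beta\neq0$. Put $u=\phi/\beta$ and $v=\lambda^df\beta$. Then $v\in L^2$ and $[v]<\infty$. The function $u$ lies in $H^{5/4}\cap B^1_{1,1}$. Indeed, if $0\in\supp\phi$, then by \eqref{alpha} the dyadic pieces of $u-u(0)$ have $H^{5/4}$-norm $O(2^{-j/4})$.

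Write $v=v_1+v_2$ with $v_1=\sum_{k\geq0}\varphi(2^{-k}\rmi\partial_\lambda)v\in B^1_{1,1}$. Then $uv_1\in B^1_{1,1}$, and $\check v_2$ is supported in $s\leq1$. For $k\geq3$, only the part of $\check u$ in $s\geq2^{k-2}$ contributes to $\varphi(2^{-k}\rmi\partial_\lambda)(uv_2)$. Therefore
$$
 \|\varphi(2^{-k}\rmi\partial_\lambda)(uv_2)\|_{L^1}\leq C2^{-5k/4}\|u\|_{H^{5/4}}\|v_2\|_{L^2}.
$$
The terms with $k<3$ are controlled by $\|uv_2\|_{L^1}$, so $[uv]<\infty$. The function $uv=\phi\lambda^df$ is real and integrable, hence in $B^1_{1,1}$. Thus $\lambda^df$ is in $B^1_{1,1}$ near every point, and it has compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbols}]
Decompose $f$ into the pieces $\varphi(2^{-j}\cdot)f$. After rescaling, their $C^2$-norms are $O(2^{j\nu_0})$ for $j<0$ and $O(2^{-j\nu_\infty})$ for $j\geq0$. For $j\geq0$, and for all $j$ if $p=0$, Lemmas \ref{dyadic} and \ref{local} give summable bounds on the trace norms of the differences and of the operators in \eqref{L}. If $p\geq1$, the sum over $j<0$ satisfies \eqref{cond}, because $2\nu_0+d>0$ and its pieces contribute $O(2^{j(d+\nu_0)})$ to the Besov norm. So \eqref{L} holds, $\cB_f^t$ and $\cB_f^n$ are trace-class, and Theorem \ref{main} gives \eqref{BK}.

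In the last statement, $\nu_0>-d/2$ is necessary for the free term to be defined, as in the previous proof. The diagonal block in $L^2(B_R)$ is non-positive with trace $-c\int f\lambda^{d-1}\der\lambda$, where $c>0$. This forces $\nu_\infty>d$.
\end{proof}

\appendix

\section{Cut-offs for the Maxwell operator}\label{cutoffs}

Multiplication by $\chi$ does not respect the Helmholtz decomposition. We repair this with the regularised Poincar\'e operator of Costabel and McIntosh \cite{CM}. On $B=B_{R+1}$ it is a bounded map $h:L^2(B;\Lambda^k)\to H^1(B;\Lambda^{k-1})$, which we take to be zero for $k=0$. If $u,\der u\in L^2(B)$, then $\der hu+h\der u=u$ for $k\geq1$. For $k=0$ one has $h\der u=u-\mathsf m(u)$, where $\mathsf m$ is a smoothly weighted mean.

\begin{lemma}\label{chain}
There are bounded operators $J_1,J_2,\Theta:L^2(\R^d)\to L^2(M)$ such that $J_2$ maps $\dom D_0$ into $\dom D$ and
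$$
 DJ_2=J_1D_0+\Theta .
$$
The operators $J_1,J_2$ preserve the degree. The operator $\Theta$ has rank at most one, vanishes on $\ker D_0$, and is zero if $p\geq1$. Each $L\in\{J_1-\chi,J_2-\chi,\Theta\}$ is compact and satisfies $L=1_{R+1}L1_{R+1}$. Up to an operator of rank one, $J_2-\chi$ takes values in forms supported in $\supp\der\theta$.
\end{lemma}

\begin{proof}
Let $\cJ u=\chi u-\der\theta\wedge hu$. This form is supported in $\{r>R\}$, so it can be regarded as a form on $M$. The homotopy identity gives $\der\cJ u=\cJ\der u$ in positive degree, and $\der\cJ u=\cJ\der u-\mathsf m(u)\der\theta$ in degree zero.

In degrees below $d$ put $\cJ'=*^{-1}\cJ*$, with the Euclidean Hodge star. In degree $d$ put $\cJ'u=\chi u+\mathsf m(*u)\theta\varpi$. Here $\varpi$ is the $d$-form on $M$ defined by $\langle v,\varpi\rangle=\int_Mv$ for compactly supported $v$. Outside $K$ it is the volume form. When $p=d-1$, Stokes' theorem shows that $\theta\varpi\in\dom T^*$, and that $T^*(\theta\varpi)$ is the Euclidean expression $\delta(\theta\,\mathrm{vol})$. The extra term therefore cancels the mean, and $T^*\cJ'b=\cJ'\delta b$ for $(p+1)$-forms $b\in\dom T_0^*$ in all cases.

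Now set $J_1=\cJ'\oplus\cJ$ and $J_2=\cJ\oplus\cJ'$. For $p=0$ set $\Theta(e,b)=(0,-\mathsf m(e)\der\theta)$. It vanishes on $\ker D_0$ because $\ker T_0=0$ in that degree.
\end{proof}

Taking adjoints gives $D_0J_1^*=J_2^*D-\Theta^*$ on $\dom D$. Hence the operators
\begin{equation}\label{Y}
 Y_1=1-J_1J_2^*,\qquad Y_2=1-J_2J_1^*
\end{equation}
satisfy $DY_2=Y_1D+J_1\Theta^*-\Theta J_1^*$. We have $Y_i=1_{R+1}Y_i1_{R+1}$. So, after inserting $\theta_1$, either occurrence of $D$ in this identity may be replaced by $D_c$.

\begin{lemma}\label{local}
Let $\rho\geq R+1$ and $\Lambda\geq1$, and let $f$ be bounded and zero outside $(0,\Lambda]$. Then
$$
 \|f(D)1_\rho\|_1\leq C_\rho\big(\Lambda^d+N(2\Lambda)\big)\|f(D)1_{\rho+1}\| .
$$
The term $N(2\Lambda)$ can be omitted for $D_0$. It can also be omitted if $1_\rho$ on the left is replaced by the indicator function of a compact set $\Sigma\subset\{R<r\leq\rho\}$, with a constant depending on $\Sigma$.
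\end{lemma}

\begin{proof}
Put $\gamma=\|1_{\rho+1}f(D)\|$. Near $\Sigma$ we have $\Delta^kf(D)=f(D)D^{2k}$. By interior elliptic regularity, $f(D)$ maps into $H^{2k}$ of a neighbourhood of $\Sigma$ with norm at most $C\Lambda^{2k}\gamma$. The $j$-th singular value of $1_\Sigma f(D)$ is thus at most $C\gamma\min(1,\Lambda^{2k}j^{-2k/d})$. For $2k>d$ the sum is at most $C\Lambda^d\gamma$. For $D_0$ the same argument works on the whole ball.

It remains to estimate $\theta f(D)$, which we split according to the spectrum of $D_c$. The part in $0<|D_c|\leq2\Lambda$ has rank at most $2N(2\Lambda)$ and norm at most $\gamma$. Let $\Pi_>$ be the projection for $|D_c|>2\Lambda$. Iterating $D_c\theta-\theta D=[D,\theta]$, as in \cite{FP2}, gives
$$
 \Pi_>\theta f(D)=\sum_{k\geq0}D_c^{-k-1}\Pi_>[D,\theta]f(D)D^k .
$$
The trace norm is at most $\Lambda^{-1}\|[D,\theta]f(D)\|_1\leq C\Lambda^{d-1}\gamma$.

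For the part in $\ker D_c$ write $\theta=Y_1+(J_1J_2^*-\chi)$. By the identity following \eqref{Y}, $(1-\Pi_c)Y_1\Pi$ has rank at most two. By Lemma \ref{chain}, $J_1J_2^*-\chi$ is, up to an operator of rank one, a bounded operator times $1_\Sigma$, where $\Sigma=\supp\chi\cap\{r\leq R+1\}$. All these operators are unchanged by right multiplication with $1_{R+1}$, so this part has trace norm at most $C\Lambda^d\gamma$.
\end{proof}

\begin{proposition}\label{necessary}
Assumption \ref{ass} always holds for $p=0$. For $p\geq1$ it holds as soon as $\cB_f^t$ is compact for the restriction to $(0,\infty)$ of every even $f\in C_0^\infty(\R)$.
\end{proposition}

\begin{proof}
For $p=0$ this is the compactness of $H_0^1(M_{R+3})\subset L^2(M_{R+3})$. Let $p\geq1$. The free term is compact after localisation. By uniform approximation, $1_{R+1}\Pi(1+T^*T)^{-1}1_{R+1}$ is then compact on $p$-forms. So $1_{R+1}\Pi$ is compact from $\dom T$ to $L^2$.

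Let $u_n\perp\ker T_c$ be bounded in $\dom T_c$. Then $Y_1u_n\in\rg\Pi$, the sequence $Y_2u_n$ is bounded in $\dom T$, and $Y_1-Y_2$ is compact. Hence
$$
 Y_1u_n=1_{R+1}\Pi Y_2u_n+1_{R+1}\Pi(Y_1-Y_2)u_n
$$
is precompact. The operator $1-Y_1-\chi^2$ is compact. Finally, $\chi u_n$ is bounded in $H^1$ by Gaffney's inequality on the annulus $R<r<R+3$ with relative boundary conditions. So $u_n$ is precompact.
\end{proof}

\section{Trace-class Hankel operators}\label{hankel}

The following is Peller's theorem \cite[Chapter 6]{Pe} for operator-valued symbols on the line. We include a proof because our symbols need not be bounded.

\begin{lemma}\label{peller}
Let $F$ be a measurable function from $\R$ to the bounded operators on $\hh$, with $\|F\|\in L^2(\R)$. The form $P_+FP_-$ on $(L^2\cap L^4)(\R;\hh)$ is given by a trace-class operator if and only if $[F]<\infty$.
\end{lemma}

\begin{proof}
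Functions with $\check\phi\in C_0^\infty(\R\setminus\{0\};\hh)$ are dense in $L^2\cap L^4$. On these, after a reflection, the form is that of the operator $H$ on $L^2(\R_+;\hh)$ with kernel $\check F(s+s')$. Let $F_k=\varphi(2^{-k}\rmi\partial_\lambda)F$, and let $\tilde\varphi\in C_0^\infty(0,\infty)$ equal one on $\supp\varphi$. Then
$$
 \check F(s+s')=\frac1{2\pi}\sum_k\int_\R\tilde\varphi(2^{-k}(s+s'))\,\ee^{\rmi(s+s')\lambda}F_k(\lambda)\,\der\lambda .
$$
The integrand is the kernel of an operator of trace norm $c\,2^k\|F_k(\lambda)\|_1$. Hence $\|H\|_1\leq C[F]$.

Conversely, choose $u\in C_0^\infty(0,\infty)$ with $u\geq0$ and $u*u>0$ on $[\frac12,2]$. Define $U_{k,\lambda}:\hh\to L^2(\R_+;\hh)$ by $U_{k,\lambda}\Phi(s)=\ee^{-\rmi s\lambda}u(2^{-k}s)\Phi$. Then
$$
 U_{k,-\lambda}^*HU_{k,\lambda}=2^k\big((u*u)(2^{-k}\rmi\partial_\lambda)F\big)(\lambda),\qquad
 \sum_k\int_\R\|U_{k,\lambda}^*a\|^2\der\lambda\leq C\|a\|^2 ,
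$$
the latter by Plancherel's theorem. Expand $H$ in its Schmidt series and apply the Cauchy-Schwarz inequality to each term. This gives $\sum_k\int\|U_{k,-\lambda}^*HU_{k,\lambda}\|_1\der\lambda\leq C\|H\|_1$. The dilates of the multiplier $\varphi/(u*u)\in C_0^\infty$ are uniformly bounded on $L^1$, so $[F]\leq C\|H\|_1$.
\end{proof}

\end{document}
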